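\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Absence of a chiral quantum critical point in the linear sigma model at nonzero baryon density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The order of the chiral transition in the linear sigma model with two massless quark flavors is determined at weak coupling or large $N_c$. If the sigma meson is heavy, the quark loop predicts a second-order transition down to $T=0$. We show that meson fluctuations always make the transition at $T=0$ first order, so that the tricritical point cannot be removed by raising the sigma mass. The cause is baryon number conservation, and the result extends to chirally symmetric Fermi liquids and superfluids. We also calculate the tricritical temperature. For a very weak transition, its ratio to the sigma mass at the $T=0$ transition tends to $e^{\gamma_E-1/4}/4\pi$.
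\end{abstract}

\section{Introduction}

The linear sigma model \cite{gel}, with constituent quarks as its fermions, is a standard effective theory of chiral symmetry restoration in hot and dense matter. Its most basic prediction is the order of the transition in the chiral limit. Bili\'c and Nikoli\'c \cite{bil} solved a one-loop gap equation consistent with the Goldstone theorem and found a first-order transition both at zero and at nonzero chemical potential. At $\mu=0$ this has since been revised. With the vacuum quark loop \cite{sko}, or with resummed meson fluctuations \cite{sch}, the transition is second order, as allowed by the O(4) universality argument \cite{pis}.

No general answer has been available at the other end of the phase boundary, $T=0$. Many calculations find a first-order transition there \cite{ber,aya,sze}. Others find, for suitable parameters, a second-order transition at the lowest temperatures, both at large $N_c$ \cite{adh} and with the functional renormalization group \cite{sch,ihs}. The existence of a tricritical point is therefore regarded as a matter of parameters. A boundary that is second order throughout has also been left open as a possibility for QCD \cite{hsu}.

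In this paper we show that this possibility is excluded wherever the meson loop expansion is under control. \emph{At $T=0$ and nonzero density, the transition to a uniform condensate is never continuous. If the quark loop gives a second-order line reaching $T=0$, the true line ends in a tricritical point at $T_{\rm tc}>0$ and is first order below it.} We derive the one-loop flow of the frequency-dependent meson couplings, prove that it changes the sign of the static quartic coupling for all initial values, and control higher loops by power counting.

The mechanism is of the kind found by Larkin and Pikin for compressible magnets \cite{lar}. Its quantum version has been studied for an O($N$) field coupled to an acoustic phonon \cite{cha,sam,sar}, and Refs.~\cite{sam,sar} found an instability for $N\le4$. The chiral case $N=4$ is exactly marginal, and quark matter supplies a Landau-damped continuum, in both the vertex and the propagator, in place of a single phonon. What is new here is the solution of this problem for a general response of the medium, and its consequences for the chiral phase diagram.

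Sect.~\ref{eff} contains the effective action for soft mesons. In Sect.~\ref{coup} we solve the flow of its couplings. In Sect.~\ref{chiral} we obtain the first-order transition and the tricritical point and compare with other papers. Sect.~\ref{concl} collects the results and their limitations.

\section{Effective action}\label{eff}

The Euclidean Lagrangian is
\begin{equation}
{\cal L}=\bar\psi(\gamma_\nu\partial_\nu-\mu\gamma_4+M)\psi
+\frac12(\partial\phi)^2+\frac{m_0^2}{2}\phi^2+\frac\lambda4(\phi^2)^2 ,
\end{equation}
where $M=g(\sigma+i\gamma_5\boldsymbol{\tau}\cdot\boldsymbol{\pi})$ and $\phi=(\sigma,\boldsymbol{\pi})$ has $N=4$ components. The quarks have two flavors and $N_c$ colors. Meson loops are suppressed at weak coupling for any $N_c$, and also for $N_c\to\infty$ at fixed $N_cg^2$ and $N_c\lambda$. We treat the two regimes together. As in the papers quoted above, we first take the quarks to be unpaired.

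Let $\tilde\partial$ denote $\partial$ with $\partial_4$ replaced by $\partial_4-\mu$. Multiplying the Dirac operator by $-\gamma_\nu\tilde\partial_\nu+M^\dagger$, we write the quark determinant as
\begin{equation}
S_F=-\frac12{\rm Tr}\ln(-\tilde\partial^2+U),\qquad U=g^2\phi^2-\gamma_\nu\partial_\nu M .
\end{equation}
This omits the part odd under $\boldsymbol{\pi}\to-\boldsymbol{\pi}$, which contains at least four fields and three derivatives and is irrelevant at small momenta. To second order in $U$,
\begin{equation}\label{SF}
S_F=\frac{N_cg^2}{2}\Big(\frac{\mu^2}{\pi^2}+\frac{T^2}{3}\Big)\int\phi^2
+2N_c\int_Q I(Q)\Big[g^2Q^2|\phi_Q|^2+g^4|(\phi^2)_Q|^2\Big].
\end{equation}
Here $Q=(\omega,\boldsymbol{q})$, and $I(Q)$ is the bubble of two propagators $1/(-\tilde\partial^2)$.

Higher orders in $U$ may be dropped for $Q\ll\mu$. Near the Fermi surface each propagator is of order $1/\mu Q$ and the loop measure is of order $\mu^2Q^2$, while $U\sim Q^2$ for $\phi\sim Q$. The term of order $U^n$ therefore scales as $Q^4(Q/\mu)^{n-2}$ and is irrelevant for $n>2$.

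At $T=0$ the frequency integral gives
\begin{equation}
I(Q)=\int\frac{d^3p}{(2\pi)^3}\frac1{4EE'}\left[\frac{1-n}{E+E'+i\omega}+\frac{1-n'}{E+E'-i\omega}+\frac{n-n'}{E-E'+i\omega}\right],
\end{equation}
with $E=|\boldsymbol{p}|$, $E'=|\boldsymbol{p}+\boldsymbol{q}|$, $n=\theta(\mu-E)$ and $n'=\theta(\mu-E')$. For $Q\ll\mu$ the first two terms yield $[\ln(\Lambda/2\mu)+1]/8\pi^2$, where $\Lambda$ is the $\overline{\rm MS}$ scale. The last term depends on $x=|\omega|/q$ and equals $-[1-f(x)]/8\pi^2$. Thus
\begin{equation}\label{bubble}
I=\frac1{8\pi^2}\Big[\ln\frac{\Lambda}{2\mu}+f(x)\Big],\qquad
f(x)=\int_0^1dv\,\frac{x^2}{x^2+v^2}=x\arctan\frac1x .
\end{equation}

Let us first recall what follows from the static limit $x=0$ alone. Including the thermal meson tadpole, the coefficient of $\phi^2/2$ is
\begin{equation}\label{r}
r=m_0^2+\Big(\frac\lambda2+\frac{N_cg^2}{3}\Big)T^2+\frac{N_cg^2}{\pi^2}\mu^2 .
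\end{equation}
Let $\mu_c$ be the zero of $r$ at $T=0$. From now on, $\lambda$ and $g$ are the couplings at $\Lambda=2\mu_c$. We take $g^2$ to be finite and positive at this scale. Otherwise the gradient term is negative and a nonuniform condensate sets in first \cite{nic}.

At $T>0$ the static bubble is the average of $\ln(\Lambda/2|E|)/8\pi^2$ with the weight $-\partial n_F/\partial E$, where $n_F$ is the Fermi function. The second moment of this weight is $\mu^2+\pi^2T^2/3$, which is at most $\mu_c^2$ on the curve $r=0$. By Jensen's inequality, $I\ge0$ on the whole curve.

Hence for $\lambda>0$ the quartic and gradient terms are positive along the curve, and the quark loop predicts a second-order line reaching $T=0$. If $\lambda<0$, or if a distant minimum intervenes, the transition is first order already. Only the former case needs further study.

Near the supposed quantum critical point, the action for soft mesons is
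\begin{equation}\label{S}
S=\frac12\int_Q\big[r+q^2P(x)\big]|\phi_Q|^2+\frac14\int_Q u(x)\,|(\phi^2)_Q|^2,
\end{equation}
\begin{equation}
P(x)=Z_s+Z_\omega x^2+\rho(x),\qquad u(x)=u_0+\Delta F(x).
\end{equation}
With $\kappa=N_cg^2/2\pi^2$, equations (\ref{SF}) and (\ref{bubble}) give
\begin{align}
Z_s&=1, & Z_\omega&=1+\kappa, & \rho(x)&=\kappa\int_0^1dv\,\frac{(1-v^2)x^2}{x^2+v^2},\nonumber\\
u_0&=\lambda, & \Delta&=\frac{N_cg^4}{\pi^2}, & F(x)&=f(x). \label{init}
\end{align}
The thermodynamic potential contains the static coupling $u_0$, whereas meson loops sample all values of $x$. Nonlocal vertices of this type are familiar in metals \cite{sac}, and the difference between the static and dynamic limits is familiar at the chiral critical point \cite{fuj}.

We shall use only the following properties of (\ref{S}).
\begin{itemize}
\item[(A)] $\Delta>0$. The function $F$ is continuously differentiable and nondecreasing, with $F(0)=0$, $F(\infty)=1$ and $F(x)\ge x^2/(1+x^2)$.
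\item[(B)] $Z_s>0$ and $Z_\omega>0$. Either $\rho\equiv0$, or $\rho$ is continuously differentiable with $\rho(0)=0$, $\rho'(0)>0$, $x\rho'\le2\rho$ and $0\le\rho'\le K$ for some constant $K$.
\end{itemize}
For (\ref{init}) they follow from the integral representations, with $K=\rho'(0)=\pi\kappa/2$.

These properties are not special to a free Fermi gas. Consider a chirally symmetric, isotropic medium coupled to the mesons by $\phi^2O/2$ and by terms linear in $\partial\phi$. Assume that its low-energy spectral weight lies at energies $vq$ with $0<v\le1$, as in a Fermi liquid or a superfluid. The weight may consist of poles and of a continuum with a bounded density that is continuous at $v=0$. The susceptibility of $O$ then has the form
\begin{equation}
\chi(x)=\chi_{\rm reg}+\int d\nu(v)\,\frac{v^2}{x^2+v^2},\qquad d\nu\ge0 .
\end{equation}
Since $u=\lambda-\chi/2$, we have $\Delta=\frac12\int d\nu$, and $F$ is an average of $x^2/(x^2+v^2)$ over $v\le1$. The terms linear in $\partial\phi$ give $\rho$ a representation of the same kind. It satisfies (B) if its density at $v=0$ is positive, as for massless quarks at a Fermi surface, and it vanishes if all quarks are gapped.

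It remains to see that $\Delta>0$. We use the argument of Mazur and Suzuki \cite{maz}. The spectral measures of $O$ and the quark density $n_q$ form a positive $2\times2$ matrix. Quark number is conserved, so the entries involving $n_q$ have no regular part. Their total weights are therefore the static derivatives $\partial n_q/\partial\mu$ and $\partial\langle O\rangle/\partial\mu=\partial r/\partial\mu$. The Schwarz inequality gives
\begin{equation}\label{mazur}
\Delta\ge\frac{(\partial r/\partial\mu)^2}{2\,\partial n_q/\partial\mu}.
\end{equation}
The right-hand side is positive whenever the transition is crossed by varying $\mu$ in a medium of finite compressibility. For the quark gas, $\partial n_q/\partial\mu=2N_c\mu^2/\pi^2$, and (\ref{init}) saturates the bound. Vector repulsion, Landau parameters and chirally symmetric pairing change the functions $F$ and $\rho$, but under the stated assumption they preserve (A) and (B).

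\section{Effective meson couplings}\label{coup}

We tune $r$ to its critical value and integrate out mesons in a shell of spatial momenta near $k=k_{\rm in}e^{-l}$, at all frequencies. Here $k_{\rm in}\sim\mu$, and the fields are not rescaled. For a function $w(x)$, the shell integral of $w/q^4$ is $(dl/2\pi^3)\int_0^\infty dx\,w$. We define
\begin{equation}
c=\frac1{2\pi^3}\int_0^\infty\frac{dx}{P^2},\qquad
\overline{w}=\frac{1}{2\pi^3c}\int_0^\infty dx\,\frac{w}{P^2}.
\end{equation}
For $P=1+x^2$ one has $c=1/8\pi^2$. It is useful to keep $N$ general for the moment.

Split $\phi$ into a slow part $\phi_<$ and a fast part $\phi_>$. The interaction quadratic in the fast part is $\frac12\phi_>^2\,u\,\phi_<^2+(\phi_<\!\cdot\phi_>)\,u\,(\phi_<\!\cdot\phi_>)$. At second order it gives
\begin{equation}\label{flowu}
\frac{du(x)}{dl}=-c\Big[N\,u(x)^2+4\,\overline u\,u(x)+4\,\overline{u^2}\Big].
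\end{equation}
For constant $u$ this is the usual coefficient $N+8$.

At first order it gives a constant and the self-energy $2\int_Q u(Q-Q')/q^2P(x)$. We expand the latter to second order in the external momentum $Q'$, using $\partial_\omega^2u=u''/q^2$ and $\nabla_q^2u=x^2u''/q^2$. The first of these includes a delta function from the kink of $u$ at $\omega=0$. After an integration by parts,
\begin{equation}\label{flowZ}
\frac{dZ_\omega}{dl}=\frac1{2\pi^3}\int_0^\infty dx\,\frac{u'P'}{P^2},\qquad
\frac{dZ_s}{dl}=-\frac1{6\pi^3}\int_0^\infty dx\,u'\Big(\frac{x^2}{P}\Big)' .
\end{equation}
The function $\rho$ is not renormalized, because the logarithmic part of the self-energy is polynomial in $Q'$.

To solve these equations we introduce a new flow variable $t$ and the ratio $R$,
\begin{equation}
dt=Nc\Delta\,dl,\qquad R=u_0/\Delta ,
\end{equation}
and denote $d/dt$ by a dot. Subtracting from (\ref{flowu}) its value at $x=0$, we find
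\begin{equation}\label{flowDF}
\frac{d\ln(\Delta F)}{dl}=-c\big[N(2u_0+\Delta F)+4\overline u\big].
\end{equation}
Dividing out the solution at $x=\infty$ leaves $\dot F=F(1-F)$. Therefore
\begin{equation}\label{F}
\frac{F}{1-F}=e^t\frac{F_{\rm in}}{1-F_{\rm in}},\qquad 1-F\le\frac1{1+e^tx^2},
\end{equation}
where the inequality follows from (A). Equations (\ref{flowu}) at $x=0$ and (\ref{flowDF}) at $x=\infty$ give
\begin{equation}\label{flowR}
N\dot R=(N-4)R^2+(N-8\overline F)R-4\overline{F^2}.
\end{equation}

For $N>4$ the right-hand side is at least $[(N-4)R-4](R+1)$, so $u_0$ stays positive if $R_{\rm in}>4/(N-4)$. A continuous transition is then possible. For $N=4$, to which we now return, the quadratic term cancels and (\ref{flowR}) is linear:
\begin{equation}\label{linear}
\dot R=(1-2\overline F)R-\overline{F^2}.
\end{equation}
The outcome thus depends on $\overline F$. At fixed $x>0$, $F$ tends to 1. However, the mesons also slow down, and this moves the weight $1/P^2$ toward small $x$, where $F$ is small. We now prove that the first effect always wins:
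\begin{equation}\label{key}
1-\overline F\le{\rm const}\cdot e^{-t/10},\qquad \lim_{t\to\infty}Z_s>0 .
\end{equation}
Here and below, the constants depend on the initial $P$ and $F$ but not on $u_0$ or $\Delta$.

Put $h=P/Z_s$, $\beta^2=Z_\omega/Z_s$, $\alpha=K/Z_s$ and $J=\int_0^\infty dx/h^2$, with $K=0$ if $\rho\equiv0$. Equations (\ref{flowZ}) become
\begin{equation}\label{flowt}
b\equiv-\frac{\dot Z_s}{Z_s}=\frac1{12J}\int_0^\infty dx\,F'\Big(\frac{x^2}{h}\Big)',\qquad
\frac{\dot Z_\omega}{Z_\omega}=\frac1{4J\beta^2}\int_0^\infty dx\,F'\frac{h'}{h^2}.
\end{equation}
They do not involve $R$, and $F'dx$ is a probability measure. By (B), $h'\ge0$ and $0\le(x^2/h)'\le2x/h$. Hence $Z_\omega$ increases, $Z_s$ decreases, and
\begin{equation}\label{b}
b\le\frac1{6J}\int_0^\infty dx\,F'\,\frac xh .
\end{equation}
Also $1+\beta^2x^2\le h\le(1+\eta x)^2$ with $\eta=\max(\beta,\alpha/2)$, so that
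\begin{equation}\label{J}
\frac1{3\eta}\le J\le\frac\pi{4\beta}.
\end{equation}

\emph{First we bound $Z_s$.} We have $x/h\le1/2\beta$, which gives $b\le1/4$ whenever $\eta=\beta$. This settles the case $\rho\equiv0$. Otherwise we also have $x/h\le Z_sG(x)$, where $G=x/(\rho+Z_{\omega,\rm in}x^2)$ is bounded. Thus in all cases
\begin{equation}
b\le\tfrac14\max(1,K\sup G),
\end{equation}
and $Z_s$ cannot vanish at finite $t$. For the quark gas, with $\theta=\arctan(1/x)$, one has $KG\le(\pi/2)\sin^2\theta/\theta<6/5$. Hence $b<3/10$ and
\begin{equation}\label{Zs}
Z_s\ge{\rm const}\cdot e^{-3t/10}.
\end{equation}

The same bound holds for general $\rho$. It is trivial unless $Z_s\to0$, so suppose that $Z_s\to0$. Take $a=1.05$, and choose $x_1$ such that $1/a\le\rho(x)/x\rho'(0)\le a$ for $0<x\le x_1$. Let $\eta_1=\max(\beta,a\rho'(0)/2Z_s)$, which tends to infinity. The interval $[0,x_1]$ alone gives $J\ge[1-o(1)]/3\eta_1$, and on this interval $x/h\le a^2/2\eta_1$. Outside it $x/h=O(1/\eta_1)$, while the weight $1-F(x_1)$ tends to zero by (\ref{F}). Then (\ref{b}) yields $\limsup b\le a^2/4<3/10$, which proves (\ref{Zs}).

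\emph{Next we bound $Z_\omega$.} By (B),
\begin{equation}
\frac{h'}{h^2}\le\alpha+\frac{2\beta^2x}{(1+\beta^2x^2)^2}\le\alpha+\frac{3\sqrt3}{8}\beta .
\end{equation}
If $\beta\ge100\alpha$, then (\ref{flowt}) and (\ref{J}) give $\dot Z_\omega/Z_\omega\le\frac34(0.01+0.65)<\frac12$. The condition $\beta\ge100\alpha$ means $Z_\omega\ge10^4K^2/Z_s$, and by (\ref{Zs}) this threshold grows no faster than $e^{3t/10}$. It follows that $Z_\omega\le{\rm const}\cdot e^{t/2}$. In particular, the solution of (\ref{flowt}) exists for all $t$.

\emph{Finally we combine the two bounds.} They give $\eta\le{\rm const}\cdot e^{2t/5}$. From (\ref{F}) and (\ref{J}),
\begin{equation}
\delta\equiv\frac1J\int_0^\infty dx\,(1-F)\le\frac{3\pi}{2}\,\eta\,e^{-t/2}\le{\rm const}\cdot e^{-t/10}.
\end{equation}
Since $h\ge1$, we have $1-\overline F\le\delta$. Since $\int xF'dx=\int(1-F)dx$, equation (\ref{b}) gives $b\le\delta/6$, so $b$ is integrable. This completes the proof of (\ref{key}). It also shows that $c=J/2\pi^3Z_s^2$ lies between ${\rm const}\cdot e^{-2t/5}$ and a constant.

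We can now integrate (\ref{linear}). In terms of $W=R+1=u(\infty)/\Delta$ it reads
\begin{equation}\label{W}
\dot W=(1-2\overline F)W-\overline{(1-F)^2}.
\end{equation}
Define
\begin{equation}
A=2\int_0^\infty(1-\overline F)\,dt,\qquad \Phi(t)=\int_0^t(1-2\overline F)\,dt' .
\end{equation}
By (\ref{key}), $A$ is finite, and $-t\le\Phi\le A-t$. Equation (\ref{W}) gives $W\le W_{\rm in}e^{A-t}$, while (\ref{linear}) gives $\dot W\ge-W$ as long as $W\ge1$. Therefore \emph{for every initial $u_0>0$, the static coupling reaches zero at a finite value $t_*$}, with
\begin{equation}\label{tstar}
\ln W_{\rm in}\le t_*\le\ln W_{\rm in}+A .
\end{equation}
At that point $\dot R=-\overline{F^2}<0$, so $u_0$ changes sign. The coefficients $Z_s$, $Z_\omega$ and $\Delta$ are still positive and finite. The corresponding scale is $k_*=k_{\rm in}e^{-l_*}>0$, where $l_*=\int_0^{t_*}dt/4c\Delta$.

For small $R_{\rm in}$, equation (\ref{flowu}) gives directly
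\begin{equation}\label{lsmall}
l_*=\frac{u_0}{4c\Delta^2\overline{F^2}}\bigg|_{\rm in}\big[1+O(R_{\rm in})\big].
\end{equation}
For large $R_{\rm in}$ we write the solution of (\ref{W}) as
\begin{equation}
W=W_{\rm in}e^{\Phi(t)}-\int_0^tdt'\,e^{\Phi(t)-\Phi(t')}\,\overline{(1-F)^2}.
\end{equation}
Because $\Phi(t)-\Phi(t')\le A-(t-t')$, the integral of the last term over all $t$ is at most $Ae^A/2$. By (\ref{tstar}), the integral of the first term over $t>t_*$ is at most $e^A$. Hence
\begin{equation}\label{C}
3\int_0^{t_*}W\,dt=CW_{\rm in}+O(1),\qquad C=3\int_0^\infty e^{\Phi}dt,\qquad 3\le C\le3e^A .
\end{equation}
Equation (\ref{flowDF}) reads $\dot\Delta/\Delta=-(3W-2+\overline F)$, so $\ln(\Delta_{\rm in}/\Delta_*)=CR_{\rm in}+O(\ln R_{\rm in})$. Now $\Delta$ decreases monotonically and changes by a bounded factor over the last unit of $t$. Together with the bounds on $c$, this shows that $l_*$ equals $1/\Delta_*$ up to a power of $R_{\rm in}$. Thus
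\begin{equation}\label{llarge}
\ln(\Delta_{\rm in}l_*)=CR_{\rm in}+O(\ln R_{\rm in}).
\end{equation}

Since $N=4$ is marginal, we must check that higher loops cannot reverse the result. Represent the vertex by an auxiliary field $s$ with propagator $-2u(x)$, as is done in \cite{bil} for constant $u$. The marginal counterterms are local, and apart from the kinetic terms they are $s^2$, $s\phi^2$ and $(\phi^2)^2$. To every order, $du(x)/dl$ is therefore a quadratic polynomial in $u(x)$ with coefficients independent of $x$. Equation (\ref{F}) then remains exact, with a corrected relation between $t$ and $l$.

Each further loop costs a factor $\varepsilon=c\,u(\infty)$. This estimate is uniform along the flow, because the shape of the propagator is controlled by $\alpha/\beta$, which stays bounded. The corrections to the $l$-derivatives of $\ln W$, $\ln Z_s$ and $\ln Z_\omega$ are thus $O(\varepsilon^2)$. While $u_0\ge0$, equation (\ref{flowu}) gives $du(\infty)/dl\le-4c\,u(\infty)^2$. Since $c$ is bounded,
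\begin{equation}
\int_0^{l_*}\varepsilon^2\,dl\le\tfrac14\,c_{\max}\,u_{\rm in}(\infty)=O(\varepsilon_{\rm in}),
\end{equation}
uniformly in $R_{\rm in}$. Higher loops therefore contribute only factors $1+O(\varepsilon_{\rm in})$ to $W$, $Z_s$ and $Z_\omega$. These affect none of the exponential rates used above, so $t_*$ stays finite. In (\ref{llarge}) they change $C$ by a relative amount $O(\varepsilon_{\rm in})$. Corrections from momenta of order $\mu$ only change the initial data.

\section{Chiral restoration transition}\label{chiral}

At $k_*$ the loop parameter is still small, so the order of the transition can be read off from a one-loop potential, as in the Coleman--Weinberg mechanism \cite{col}. In this section $\Delta$, $F$ and $P$ are taken at $k_*$. Near this scale, (\ref{flowu}) gives
\begin{equation}
u_0(k)=B\ln\frac{k}{k_*},\qquad B=\frac2{\pi^3}\int_0^\infty dx\,\frac{\Delta^2F^2}{P^2}>0 .
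\end{equation}
We write $\langle\cdots\rangle$ for the average over $x$ with the weight $F^2/P^2$.

In a uniform background $\phi$, the inverse pion propagator is $q^2P+r+u_0\phi^2$. The inverse sigma propagator contains in addition $2u(x)\phi^2$. Near the transition, $r$ and $u_0\phi^2$ will turn out to be $O(B\phi^2)$, which is smaller than $\Delta\phi^2$ by a factor $\varepsilon$. They may be dropped inside the loop. For $T\lesssim k_*\ll k$ the potential is then
\begin{equation}\label{V}
\Omega=\frac r2\phi^2+\frac{u_0(k)}4\phi^4+\frac T2\sum_n\int_{q<k}\frac{d^3q}{(2\pi)^3}\big[\ln(1+X)-X\big],
\end{equation}
where $X=2\Delta F\phi^2/q^2P$ is evaluated at $x=2\pi|n|T/q$. All terms linear in $\phi^2$ have been absorbed in $r$.

At $T=0$ we use
\begin{equation}
\int_0^kq^3dq\Big[\ln\Big(1+\frac{y}{q^2}\Big)-\frac{y}{q^2}\Big]=\frac{y^2}4\Big[\ln\frac y{k^2}-\frac12\Big]+O\Big(\frac{y^3}{k^2}\Big).
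\end{equation}
The cutoff cancels, and we obtain
\begin{equation}\label{CW}
\Omega=\frac r2\phi^2+\frac B8\phi^4\Big[\ln\frac{\phi^2}{\phi_c^2}-1\Big],\qquad
\phi_c^2=\frac{k_*^2}{2}\exp\Big[\Big\langle\ln\frac{P}{\Delta F}\Big\rangle-\frac12\Big].
\end{equation}
The minima at $\phi=0$ and $\phi=\phi_c$ are degenerate at
\begin{equation}
r=\tfrac14B\phi_c^2>0 .
\end{equation}
The condensate therefore jumps from $\phi_c$ to zero, and the point $r=0$ is never reached in the symmetric phase. This establishes the first-order transition at $T=0$. Since $Z_s>0$, it is not preceded by an instability at small nonzero wave number.

At $T>0$ the term $n=0$ is absent from (\ref{V}), because $F(0)=0$. The potential is then analytic in $\phi^2$, and its third derivative with respect to $\phi^2$ is positive. Consequently the transition is continuous if the coefficient $u_T$ of $\phi^4/4$ is positive, and first order if $u_T$ is negative. Changing the integration variable from $q$ to $x$, we find
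\begin{align}
u_T&=u_0(k)-4T\sum_{n\ne0}\int_{q<k}\frac{d^3q}{(2\pi)^3}\frac{\Delta^2F^2}{q^4P^2}\nonumber\\
&=u_0(k)-B\,\Big\langle\sum_{1\le n\le kx/2\pi T}\frac1n\Big\rangle
=B\ln\frac{T}{T_{\rm tc}},
\end{align}
where the last step uses $k\gg T$, and
\begin{equation}\label{Ttc}
T_{\rm tc}=\frac{e^{\gamma_E}}{2\pi}\,k_*\,e^{\langle\ln x\rangle}.
\end{equation}
Here $\gamma_E$ is Euler's constant.

The rest of the boundary is now fixed. For $k_*\ll T\ll\mu$ the flow stops at $k\sim T$, where $u_0$ is positive. For $T\sim\mu$ and above, the positivity of $u_T$ was shown in Sect.~\ref{eff}. In both ranges the static modes form a three-dimensional O(4) theory with a positive quartic coupling, whose transition is known to be second order \cite{kan}. Thus the boundary is second order from $\mu=0$ down to $T_{\rm tc}$, and first order from $T_{\rm tc}$ down to $T=0$.

For the unpaired quark gas, the relevant parameter is
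\begin{equation}
R_{\rm in}=\frac{\pi^2\lambda}{N_cg^4},
\end{equation}
which at tree level equals $m_\sigma^2/4\kappa m_F^2$, with $m_F$ the constituent quark mass. In mean-field theory the tricritical point reaches $T=0$ at $R_{\rm in}=0$ and then disappears. With fluctuations it stays at positive temperature. For $\kappa\ll1$ the initial averages are
\begin{equation}
c=\frac1{8\pi^2},\qquad
\overline{F^2}=\frac4\pi\int_0^{\pi/2}\theta^2\cos^2\theta\,d\theta=\frac{\pi^2-6}{12},
\end{equation}
and (\ref{lsmall}) gives
\begin{equation}\label{res1}
\ln\frac{\mu_c}{T_{\rm tc}}\simeq\frac{24\pi^6}{\pi^2-6}\,\frac{\lambda}{N_c^2g^8},\qquad \Delta_{\rm in}\ll R_{\rm in}\ll1 .
\end{equation}
In this range $\lambda$ should be read as the static coupling including the corrections from momenta of order $\mu$. For a heavy sigma, (\ref{llarge}) gives
\begin{equation}\label{res2}
\ln\Big[\frac{N_cg^4}{\pi^2}\ln\frac{\mu_c}{T_{\rm tc}}\Big]\simeq C\,\frac{\pi^2\lambda}{N_cg^4},\qquad R_{\rm in}\gg1 ,
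\end{equation}
where $C$ is defined in (\ref{C}) and depends only on $\kappa$.

The scale $k_*$ can be eliminated in favor of an observable. On the broken side of the $T=0$ transition, a sigma meson at rest has the energy $M_\sigma=(2\Delta/Z_\omega)^{1/2}\phi_c$. From (\ref{CW}) and (\ref{Ttc}),
\begin{equation}
\frac{T_{\rm tc}}{M_\sigma}=\frac{e^{\gamma_E+1/4}}{2\pi}\exp\Big[\frac12\Big\langle\ln\frac{Z_\omega x^2F}{P}\Big\rangle\Big].
\end{equation}
As $R_{\rm in}\to\infty$ we have $t_*\to\infty$, and by (\ref{key}) $F$ may be replaced by 1.

The term $\rho$ also drops out in this limit. Indeed, $F'$ concentrates at $x\lesssim e^{-t/2}$, where $h\to1$. If $\rho\not\equiv0$, equation (\ref{flowt}) then gives $\liminf\dot Z_\omega\ge\rho'(0)/4J_{\rm in}>0$, so that $\alpha/\beta\to0$. With $z=\beta x$ the average becomes
\begin{equation}
\frac4\pi\int_0^\infty\frac{dz}{(1+z^2)^2}\ln\frac{z^2}{1+z^2}=-1-2\ln2 .
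\end{equation}
We obtain
\begin{equation}\label{ratio}
\frac{T_{\rm tc}}{M_\sigma}\to\frac{e^{\gamma_E-1/4}}{4\pi}\approx0.110 ,
\end{equation}
independently of $N_c$, of the couplings and of the response of the medium.

Let us compare these results with other papers. At $\mu=0$, the zero of (\ref{r}) reproduces the temperature $T_c'$ of Bili\'c and Nikoli\'c \cite{bil}. Their first-order transition arises from a term proportional to $\sqrt\lambda\,\sigma T$ in the gap equation, which is due to the static mode. It produces a jump at which $m_\sigma\sim\lambda T$, so the three-dimensional expansion parameter $\lambda T/m_\sigma$ is not small, and the prediction is not controlled \cite{arn}. Their conclusion is nevertheless correct at $T=0$. There it follows from the nonstatic modes, which dominate (\ref{V}).

The second-order transitions of \cite{adh} are obtained without meson loops. The flows of \cite{sch,ihs} include meson loops, but with a quartic vertex independent of frequency. This amounts to putting $\Delta=0$, contrary to (\ref{mazur}). Equation (\ref{flowu}) then reduces to $du_0/dl=-12cu_0^2$, and $u_0$ never changes sign. Such truncations cannot see the effect found here, however accurately they are solved.

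For $\rho=0$ and $F=x^2/(x^2+c_L^2)$, our equations describe a magnet coupled to a phonon of velocity $c_L$. Samanta, Shimshoni and Podolsky \cite{sam} treated that problem in a truncated expansion in harmonics and found a first-order transition at $N=4$ numerically. Sarkar, Franke, Grivas and Garst \cite{sar} derived closed one-loop equations and solved them for slow phonons, finding that the coupling is marginally relevant at $N=4$. Our equations (\ref{flowZ}) and (\ref{F}) reproduce their flow of the wave-function renormalization and of the phonon velocity. The threshold $R_{\rm in}=4/(N-4)$ for $N>4$ coincides with their separatrix for slow phonons. The bound (\ref{tstar}) needs neither a truncation nor a small velocity ratio, and it holds in the presence of Landau damping.

\section{Conclusion}\label{concl}

We have shown that the two-flavor linear sigma model has no chiral quantum critical point at nonzero baryon density, either at weak coupling or at large $N_c$. Baryon number conservation makes the static quartic coupling smaller than the dynamic one. For four meson components, this difference always drives the static coupling through zero. A second-order line starting at $\mu=0$ must therefore give way to a first-order line before it reaches $T=0$. The tricritical temperature is given by (\ref{Ttc}), with the limiting forms (\ref{res1}), (\ref{res2}) and (\ref{ratio}).

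The derivation is perturbative in the meson loops. It makes no numerical prediction for phenomenological couplings, and it does not exclude a strongly coupled fixed point. For a heavy sigma the discontinuity is extremely small, and a physical quark mass would wash it out. The scale $k_*$ may also lie below a pairing gap. If the paired state is chirally symmetric and has the spectrum assumed in Sect.~\ref{eff}, the transition at $T=0$ remains first order, but the estimates (\ref{res1}) and (\ref{res2}) must be recalculated with its response.

The argument uses only properties (A) and (B). It therefore applies to massless two-flavor QCD as well, provided that a continuous transition at $T=0$ would be described by a weakly coupled O(4) field in such a medium. Under that assumption, the chiral phase boundary of QCD cannot be second order throughout.

\end{document}
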